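\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{Im}}

\title[Furstenberg--Hamana boundaries]{Short proofs for Furstenberg--Hamana boundaries of unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bearden and Kalantar attached a canonical $C^*$-algebra $\cB_\pi$ to every unitary representation $\pi$ of a discrete group. They showed that it is commutative for quasi-regular representations, and that it can contain any prescribed separable unital purely infinite $C^*$-algebra. We give short proofs of these results. The proof of the last one uses only vector states and gives more: for one representation of one countable group, $\cB_\pi$ is all of $B(\ell^2)$, and so contains every separable unital $C^*$-algebra.
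\end{abstract}

\maketitle

\section{Introduction}

The continuous functions on the Furstenberg boundary of a discrete group $\Gamma$ form the smallest image of an equivariant unital positive projection on $\ell^\infty(\Gamma)$. This description, which rests on Hamana's injective envelopes \cite{Ham79,Ham85}, underlies the dynamical approach to $C^*$-simplicity begun in \cite{KK}. Bearden and Kalantar \cite{BK} replaced $\ell^\infty(\Gamma)$ by $B(\cH_\pi)$, for an arbitrary unitary representation $\pi$, and called the resulting object $\cB_\pi$ the Furstenberg--Hamana boundary of $\pi$.

Their main result has three parts. First, $\cB_\pi$ exists, is rigid and essential, and is unique as a $\Gamma$-$C^*$-algebra \cite[Propositions 3.3--3.5]{BK}. Second, it is commutative when $\pi$ is quasi-regular \cite[Section 7]{BK}. Third, every separable unital purely infinite $C^*$-algebra is a subalgebra of $\cB_\pi$ for some representation $\pi$ of some countable group \cite[Theorem 8.1]{BK}. We prove all three here, using no result of \cite{BK}.

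The principal simplification is in the third part, where the only earlier proof known to us is the original one. That proof starts from a sequence of projections generating the given algebra, each of them infinite with infinite complement. For every projection it adjoins a group generating the commutant, together with three more unitaries. The bicommutant theorem and a computation of coefficients then show that an equivariant idempotent fixes these projections, and hence the algebra they generate.

We work with states instead, and never look at the given algebra. Each vector state on $B(\ell^2)$ is the only state invariant under a suitable pair of unitaries. A unital positive map that commutes with conjugation by this pair must preserve that state. Countably many vector states separate operators, so countably many pairs force the map to be the identity. Thus $\cB_\pi=B(\ell^2)$. Pure infiniteness is not needed, and the same representation serves for all algebras. To our knowledge this equality has not been observed before.

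The closest antecedent of this argument is commutative. Monod \cite[Theorem 6.1]{Mon} identified the boundary of a pair $(\Gamma,\Lambda)$, for $\Lambda$ non-amenable and malnormal, with $\beta(\Gamma/\Lambda)$, by showing that a point mass is the only $\Lambda$-invariant mean on $\Gamma/\Lambda$. See \cite[Theorem C]{Bas} for a related computation. Deducing uniqueness of equivariant maps from uniqueness of a state is also a theme of Hartman and Kalantar \cite{HK}. Our pair of unitaries imitates Hausdorff's paradox \cite{Hau}, in which one set is both a half and a third of the whole; paradoxical comparisons of projections also occur in \cite[Theorem 8.1]{BK}.

For the first part short proofs are already available, and our gain is modest. Everything follows from the existence of an equivariant map $E$ with $E\psi E=E$ for all equivariant $\psi$. This identity has been obtained from the theory of compact convex semigroups \cite{BJM,Mar,Sin}, and from minimal seminorms \cite[Proposition 2.1]{HHN}. We keep the Ces\`aro averaging used in \cite{Ham79,BK,HHN}, but simply take $E$ to have maximal kernel. This requires no comparison of seminorms, no ideal theory and no fixed point theorem. Paulsen \cite{Pau11} had noted that, among minimal projections, the kernel determines the seminorm. The second part is proved with the diagonal expectation, as in \cite{BK}.

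Section 2 fixes notation and states the two facts we quote. Section 3 constructs the boundary, and Section 4 treats quasi-regular representations. Section 5 proves the embedding theorem and can be read independently of Sections 3 and 4.

\section{Preliminaries}

\subsection{Equivariant maps}
Let $\pi:\Gamma\to\cU(\cH_\pi)$ be a unitary representation of a discrete group on a non-zero Hilbert space, and let $\Gamma$ act on $B(\cH_\pi)$ by $x\mapsto\pi(g)x\pi(g)^*$. A \emph{$\Gamma$-map} is an equivariant unital completely positive (u.c.p.) map between invariant operator systems. Such maps are completely contractive.

Write $\cG$ for the set of $\Gamma$-maps $B(\cH_\pi)\to B(\cH_\pi)$, and call its idempotents \emph{$\Gamma$-projections}. The set $\cG$ contains $\id$, is convex, and is closed under composition. It is compact for pointwise weak* convergence, being a closed subset of a product of weak*-compact balls. As in \cite{BK}, we write $\phi\le\psi$ if $\|\phi(x)\|\le\|\psi(x)\|$ for all $x$, and call $E\in\cG$ \emph{minimal} if $\phi\le E$ implies $E\le\phi$ for $\phi\in\cG$.

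\subsection{The Choi--Effros product}
If $E$ is a u.c.p.\ idempotent on $B(\cH)$, then $\im(E)$ is a $C^*$-algebra for the product $a\cdot b=E(ab)$, with its given involution, norm and matrix order \cite{CE}. A unital completely isometric bijection between unital $C^*$-algebras is a $*$-isomorphism \cite[Corollary 1.3.10]{BLM}. These two facts, also used in \cite{BK}, serve only to put a canonical product on the boundary.

\section{The Furstenberg--Hamana boundary: existence and rigidity}

\subsection{Maps with maximal kernel}

\begin{prop}\label{prop:kernel}
There is $E\in\cG$ such that
\begin{equation}\label{eq:star}
E\psi E=E\qquad\text{for all }\psi\in\cG .
\end{equation}
\end{prop}

\begin{proof}
Order the kernels of the elements of $\cG$ by inclusion. For a chain $(N_i)$ of kernels, the sets $\{\phi\in\cG:\phi(N_i)=0\}$ are non-empty, compact and nested. They have a common element, whose kernel bounds the chain. By Zorn's lemma, some $E\in\cG$ has maximal kernel.

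Given $\psi\in\cG$, put $t=\psi E$ and let $\theta\in\cG$ be a cluster point of the maps $\theta_n=\frac1n(t+\dots+t^n)$. Every $\theta_n$ vanishes on $\ker E$, so $\ker\theta=\ker E$ by maximality. For any $x$,
\[
\theta_n(x-tx)=\tfrac1n(tx-t^{n+1}x)\longrightarrow0 .
\]
Hence $x-\psi E(x)\in\ker\theta=\ker E$, which is \eqref{eq:star}.
\end{proof}

Taking $\psi=\id$ shows that such an $E$ is a $\Gamma$-projection. The next lemma is needed only to match our description with the one in \cite{BK}.

\begin{lemma}\label{lem:min}
An element $E\in\cG$ satisfies \eqref{eq:star} if and only if it is minimal.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:star} holds and $\phi\le E$. Then $\phi$ kills every $x-E(x)$, so $\phi=\phi E$. Thus $E=E\phi E=E\phi\le\phi$.

Conversely, let $E$ be minimal and form $\theta$ as above. Each $\theta_n\le E$, and balls are weak*-closed, so $\theta\le E$. Minimality gives $\ker\theta=\ker E$, which is all that was used to prove \eqref{eq:star}.
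\end{proof}

\subsection{Properties of the image}

\begin{theorem}\label{thm:exist}
The set $\cG$ has a minimal element. Every minimal element $E$ is idempotent, and $\cB=\im(E)$ is a $\Gamma$-$C^*$-algebra for the Choi--Effros product. Moreover:
\begin{enumerate}
\item \emph{(Essentiality.)} Every $\Gamma$-map $\cB\to B(\cH_\pi)$ is completely isometric.
\item \emph{(Rigidity.)} The only $\Gamma$-map $\cB\to\cB$ is the identity.
\item \emph{(Minimality.)} No proper subspace of $\cB$ is the image of a $\Gamma$-projection.
\item \emph{(Injectivity.)} If $\psi\in\cG$ sends a subspace $X$ into $\cB$, then some element of $\cG$ agrees with $\psi$ on $X$ and sends all of $B(\cH_\pi)$ into $\cB$.
\item \emph{(Uniqueness.)} If $E'$ is also minimal, with image $\cB'$, then $E'|_{\cB}:\cB\to\cB'$ is an equivariant $*$-isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Minimal elements exist and satisfy \eqref{eq:star}, by Proposition \ref{prop:kernel} and Lemma \ref{lem:min}. In particular $E$ is idempotent. Since $E$ is equivariant, $\Gamma$ preserves $\cB$ and the product $E(ab)$.

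Let $\psi:\cB\to B(\cH_\pi)$ be a $\Gamma$-map. Applying \eqref{eq:star} to $\psi E\in\cG$ gives $E\psi=\id_{\cB}$. This proves (1), as $E$ and $\psi$ are complete contractions. It also proves (2), as $E\psi=\psi$ when $\psi$ takes values in $\cB$.

For (3), a $\Gamma$-projection with image inside $\cB$ fixes $\cB$ pointwise by (2). For (4), take $E\psi$. For (5), the $\Gamma$-maps $E'|_{\cB}$ and $E|_{\cB'}$ are mutually inverse by (2), so they are completely isometric, and hence are $*$-isomorphisms.
\end{proof}

\begin{defn}[\cite{BK}]
The $\Gamma$-$C^*$-algebra of Theorem \ref{thm:exist} is the \emph{Furstenberg--Hamana boundary} $\cB_\pi$ of $\pi$.
\end{defn}

\section{Quasi-regular representations}

\begin{prop}
Let $\Gamma$ act on a non-empty set $S$, for instance a coset space $\Gamma/\Lambda$, and let $\pi$ be the permutation representation on $\ell^2(S)$. Then $\cB_\pi$ is commutative.
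\end{prop}

\begin{proof}
The expectation $D$ onto the diagonal $\ell^\infty(S)$ belongs to $\cG$. If $E$ satisfies \eqref{eq:star}, then so does $F=DE$, since $F\psi F=DE(\psi D)E=F$. The image of $F$ lies in $\ell^\infty(S)$, so $F(ab)=F(ba)$ for $a,b\in\im(F)$.
\end{proof}

\section{Non-commutative examples}

Let $\cH$ be a separable infinite-dimensional Hilbert space. For a unit vector $\xi\in\cH$, write $\omega_\xi(x)=\langle x\xi,\xi\rangle$.

\begin{lemma}\label{lem:state}
For every unit vector $\xi\in\cH$ there are unitaries $u,v$ such that $\omega_\xi$ is the only state on $B(\cH)$ invariant under conjugation by both.
\end{lemma}

\begin{proof}
Split $\xi^\perp$ into three infinite-dimensional orthogonal summands $\cH_1,\cH_2,\cH_3$, with projections $p_1,p_2,p_3$. Choose unitaries $u,v$ fixing $\xi$, such that $u$ permutes the three summands cyclically and $v$ interchanges $\cH_1$ with $\cH_2\oplus\cH_3$. Then $\omega_\xi$ is invariant. Any invariant state $\rho$ satisfies
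\[
\rho(p_1)=\rho(p_2)=\rho(p_3),\qquad \rho(p_1)=\rho(p_2)+\rho(p_3),
\]
so these three numbers are zero. Hence $\rho(q)=1$, where $q$ is the projection onto $\mathbb{C}\xi$. The Cauchy--Schwarz inequality now gives $\rho(x)=\rho(qxq)=\omega_\xi(x)$ for every $x$.
\end{proof}

\begin{theorem}\label{thm:full}
There is a countable group $\Gamma\le\cU(\cH)$ such that the identity is the only unital positive $\Gamma$-equivariant map $B(\cH)\to B(\cH)$. Consequently the inclusion $\pi:\Gamma\to\cU(\cH)$ has
\[
\cB_\pi=B(\cH),
\]
with the usual product, and every separable unital $C^*$-algebra is isomorphic to a unital $C^*$-subalgebra of $\cB_\pi$.
\end{theorem}

\begin{proof}
Let $(\xi_n)$ be a dense sequence in the unit sphere of $\cH$. Choose $u_n,v_n$ for $\xi_n$ by Lemma \ref{lem:state}, and let $\Gamma$ be the group that all these unitaries generate.

If $\Phi$ is unital, positive and equivariant, then $\omega_{\xi_n}\circ\Phi$ is a state invariant under $u_n$ and $v_n$, so it equals $\omega_{\xi_n}$. That is,
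\[
\langle\Phi(x)\xi_n,\xi_n\rangle=\langle x\xi_n,\xi_n\rangle\qquad\text{for all $n$ and all }x\in B(\cH).
\]
By density and polarization, $\Phi(x)=x$.

Thus $\cG=\{\id\}$, so the boundary is $B(\cH)$ and its Choi--Effros product is the usual one. Finally, every separable unital $C^*$-algebra has a faithful unital representation on $\cH$.
\end{proof}

Restricting to purely infinite algebras gives \cite[Theorem 8.1]{BK}.

\begin{remark}
Separability of $\cH$ was used only to keep $\Gamma$ countable. For any infinite-dimensional $\cH$, take the three summands in Lemma \ref{lem:state} of dimension $\dim\cH$, and use a dense set of unit vectors of cardinality $\dim\cH$. The same proof gives $\cB_\pi=B(\cH)$ for a group of cardinality at most $\dim\cH$. So every unital $C^*$-algebra embeds in the boundary of some representation of a discrete group.
\end{remark}

\end{document}
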